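\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{problem}[equation]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sH}{\mathsf H}
\newcommand{\st}{\mathsf t}
\newcommand{\sm}{\mathsf m}
\newcommand{\tn}{\tilde\nu}
\newcommand{\tG}{\tilde\Gamma}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Heights of normal functions]{The Lang--Silverman inequality for normal functions in complete families}
\author{Claude}
\date{Autonomous unpublished manuscript}
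\subjclass[2020]{14D07, 32G20, 11G50, 14C25}

\begin{abstract}
We prove a Lang--Silverman lower bound for the height of a normal function on curves of bounded gonality in a complete family of Hodge structures. The Hodge numbers and the dimension of the base are arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth, connected complex algebraic curve and let $V$ be a polarized variation of integral Hodge structure of weight $-1$ on $S$. An admissible normal function $\nu$ in the sense of \cite{Sa} is an admissible extension
\[
0\to V\to E\to\Z(0)\to0 .
\]
Two numbers are attached to these data: the Griffiths height $h(V)$ and the canonical height $\hat h(\nu)$, both recalled in \S2. We say that $\nu$ is \emph{generating} if, for some $s\in S$, no non-zero multiple of $\nu(s)$ lies in the intermediate Jacobian of a proper sub-Hodge structure of $V_s$. When the very general fiber of $V$ is simple, this just means that $\nu$ is not torsion.

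For a section of an abelian scheme, $h$ is the stable Faltings height, $\hat h$ is a fixed multiple of the N\'eron--Tate height, and the section is generating when its multiples are Zariski dense. The conjecture of Lang and Silverman \cite{Si} therefore has a direct extension from points of abelian varieties to algebraic cycles.

\begin{problem}\label{pb}
Let $V$ be a polarized variation of integral Hodge structure of weight $-1$ on a smooth variety $T$, and let $g\geq1$. Show that there is $c>0$ such that
\[
\hat h(\nu)\geq c\,h(f^*V)
\]
for every map $f:S\to T$ from a curve of gonality at most $g$ and every generating admissible normal function $\nu$ of $f^*V$.
\end{problem}

We solve this problem when $T$ is projective, and more generally when the period map of $T$ has relatively compact image (Theorem~\ref{main}). The constant depends only on $g$ and on a compact set containing the period image. The normal function need not come from $T$. Families with infinite local monodromy are not covered.

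For elliptic curves the inequality is due to Hindry and Silverman \cite{HS}, with a constant depending on the genus. For abelian varieties, with no restriction on degenerations, it was proved recently by Looper and Yap \cite{LY}, and Gao and Gu \cite{GG} have given an effective proof. Both proofs work with sections of an ample line bundle on the fibers, which an intermediate Jacobian does not have in general. We know of no published result of this kind beyond abelian varieties. The differential form which computes $\hat h$ is studied by Gao and Zhang \cite{GZ}. For related uses of gonality see \cite{EHK} and \cite{JX}.

On a complete curve $\hat h(\nu)$ is an integer, so the issue is the linear growth of the bound. Some hypothesis on the curve is needed, since replacing $\nu$ by $\nu/m$ on a finite cover divides $\hat h/h$ by $m^2$.

The argument runs as follows. Suppose that $\hat h/h\to0$ along a sequence of curves. The real splitting of $E$ is then flat in the limit. Its limit at a typical point lies in a smallest rational subspace $L\subset E$. Bounded gonality forces the Higgs field to vanish on $L$ (\S\S3--4). After enlarging $L$ we may assume that it is a sub-mixed Hodge structure in the limit. It is not one on the curves themselves, because $\nu$ is generating. The failure is measured by a very small section, and a flux computation shows that the direction of this section is again flat in the limit (\S5). This direction leads out of $L$, so we can enlarge $L$ and repeat (\S6). In the end $L=E$ and the Higgs field vanishes, which is absurd.

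\section{The Real Splitting}

For a one-form $\alpha$ with values in a Hermitian bundle on a Riemann surface, $|\alpha|^2$ denotes the non-negative two-form $\langle\alpha\wedge*\alpha\rangle$. Inequalities between forms are meant almost everywhere. In this section the constants $C$ depend only on the Hodge numbers.

\subsection*{Heights}
We describe $\nu$ by the real splitting of the weight filtration which preserves the Hodge filtration, as in \cite[\S2]{BP}. Let $\varepsilon:E\to\Z(0)$ be the projection. There is a unique real smooth section $\tn$ of $F^0E$ with $\varepsilon(\tn)=1$. We extend the Hodge metric to $E_\C=V_\C\oplus\C\tn$ by making $\tn$ a unit vector orthogonal to $V$. We put $V^{p,-1-p}$ in degree $p$ and $\tn$ in degree $0$. The projection to degree $p$ is $\Pi^p$, and $\sH=\sum p\,\Pi^p$.

By transversality and reality, $B=\nabla\tn$ is the sum of a $(1,0)$-form with values in $V^{-1,0}$ and its conjugate. Write $B\otimes\varepsilon=b'+b''$ according to type. Then
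\begin{equation}\label{nabla}
\nabla=D+\theta+\theta^*+b'+b''.
\end{equation}
Here $\theta$ is the Higgs field of $V$, extended by zero. The connection $D=D'+D''$ is real and unitary, preserves degrees and kills $\tn$. The forms $\theta,b',b'',\theta^*$ have degrees $-1,-1,0,1$. All these operators act as derivations on tensor constructions of $E$. Set
\[
\omega=|\theta|^2,\qquad h(V)=\frac1{2\pi}\int_S\omega,\qquad \hat h(\nu)=\int_S|B|^2 .
\]
If $S$ is complete, then $h(V)=\sum_p\deg F^pV$ by Griffiths' curvature formula \cite{Gr}. Moreover $|B|^2=\pm Q(B\wedge B)$, where $Q$ is the polarization, so $\hat h(\nu)$ is the absolute value of the self-intersection of the class of $\nu$ in $H^1(S,V)$. For the normal function of a primitive cycle this is, up to sign, the geometric height of Beilinson \cite{Be}.

Define $\cD=D''+b''+\theta+b'$. If $x$ is a flat tensor with homogeneous components $x^p$, then sorting $\nabla x=0$ by type and degree gives
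\begin{equation}\label{tri}
(D''+b'')x^p=-\theta^*x^{p-1},\qquad \cD x^p=-\theta^*x^{p-1}-D'x^{p-1}.
\end{equation}

Let $\sigma$ be any smooth section of a tensor construction. Put
\[
t=|\sigma|^2,\quad \phi'=\langle D'\sigma,\sigma\rangle,\quad
\phi''=\langle D''\sigma,\sigma\rangle,\quad j=\operatorname{Im}(\phi'+\phi'').
\]
Since $D$ has curvature $-[\theta,\theta^*]$, we have
\begin{equation}\label{dj}
\begin{split}
dj&=|D'\sigma|^2+|\theta^*\sigma|^2-|D''\sigma|^2-|\theta\sigma|^2,\\
dt\wedge j&=|\phi'|^2-|\phi''|^2 .
\end{split}
\end{equation}

\subsection*{Flat flags}
Let $x$ be a local flat generator of a flat line in an exterior power of $V_\C$, and let $u=\log|x|^2$. The form $du$ is globally defined. At a point where $|x|=1$,
\[
\partial u=-2\langle\theta x,x\rangle,\qquad
i\partial\bar\partial u=2|(\theta x)^\perp|^2+2|(\theta^*x)^\perp|^2,
\]
where $\perp$ denotes the component orthogonal to $x$. From $\theta=[\theta,\sH]$ we get
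\[
\langle\theta x,x\rangle=\langle\sH x,(\theta^*x)^\perp\rangle-\langle(\theta x)^\perp,\sH x\rangle .
\]
Hence $|\partial u|^2+|\theta x|^2+|\theta^*x|^2\leq C\,i\partial\bar\partial u$. For a compactly supported Lipschitz function $\chi$, integration by parts and Cauchy--Schwarz now bound $\int\chi^2\,i\partial\bar\partial u$ by $C\int|d\chi|^2$.

Apply this to the lines $\det P_l$ of a complete flat flag $P_1\subset P_2\subset\dots\subset P$. In an orthonormal basis adapted to the flag, $(\theta x)^\perp$ and $(\theta^*x)^\perp$ record the two off-diagonal blocks of $\theta$ for $P_l\oplus P_l^\perp$, and $\langle\theta x,x\rangle$ is the sum of the first $l$ diagonal entries. This proves:

\begin{lem}\label{flag}
If a flat subbundle $P\subset V_\C$ over a Riemann surface has a complete flag of flat subbundles, then $\int\chi^2|\theta|_P|^2\leq C\int|d\chi|^2$ for every compactly supported Lipschitz function $\chi$.
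\end{lem}

\subsection*{Flat projectors}
Call a rational subspace $L\subset E$ \emph{regular} if $\varepsilon(L)\neq0$ and $Q$ is non-degenerate on $\Lambda=L\cap V$. Let $e$ be the projector with image $L$ whose kernel is the $Q$-orthogonal of $\Lambda$ in $V$, and let $q=1-e$. Both are flat. Choose $m\geq1$ so that the degrees of $\End E$ lie in $[-m,m]$, and set
\[
\rho_l=\Big|\sum_{p\leq-l}e^p\Big|,\qquad\rho=\rho_1,\qquad y_l=q\,e^{-l}e\quad(1\leq l\leq m).
\]
Thus $\rho$ is the norm of the holomorphic section $e \bmod F^0$. It vanishes exactly when $L$ is a sub-mixed Hodge structure, that is, when $\tn\in L_\R$ and $\sH L_\C\subset L_\C$.

The components of $e|_V$ and of $q\tn$ in positive degrees are conjugates of components in negative degrees, and so is the component of $q\tn$ in degree $0$. Therefore
\begin{equation}\label{conj}
|e-e^0|+|q\tn|\leq C\rho,\qquad |D(e-e^0)|^2\leq C\Big|D\sum_{p<0}e^p\Big|^2 .
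\end{equation}
As $e|_V$ is real and self-adjoint for $Q$, we also have $\dim\Lambda=\sum(-1)^p|(e|_V)^p|^2$. So $|e|\leq C$ when $\rho\leq1$, as for the approximate Hodge classes of \cite{CDK}.

Assume $\rho\leq1$. The equation $e^2=e$ gives $e^{-l}=ee^{-l}+e^{-l}e+O(\rho^2)$. Hence $ee^{-l}e$ and $qe^{-l}q$ are $O(\rho^2)$. The restriction of $ee^{-l}q$ to $V$ is the $Q$-adjoint of $y_l|_V$, and $q$ has image in $V$. It follows that
\begin{equation}\label{offdiag}
|e^{-l}|\leq C|y_l|+C\rho^2 .
\end{equation}
We fix $\rho_0\in(0,\frac12)$ so small that $\rho\leq C\max_l|y_l|$ whenever $\rho\leq\rho_0$.

\section{Almost Flat Sections}

Fix a polarized lattice $(V_\Z,Q)$ and Hodge numbers, with period domain $\M$. Let $\Gamma\subset\Aut(V_\Z,Q)$ be the subgroup of level $3$, which is torsion free. Until the last two paragraphs of \S6 we assume given
\begin{itemize}
\item[(*)] complete curves $S_i$ of gonality at most $g$, variations on $S_i$ with period maps in a fixed compact subset of $\Gamma\backslash\M$ and with heights $h_i\geq1$, and generating normal functions $\nu_i$ with $\hat h(\nu_i)/h_i\to0$.
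\end{itemize}
Our aim is a contradiction. We usually drop the index $i$.

\subsection*{Limits}
All limits in $i$ are taken along a fixed non-principal ultrafilter. A sequence of non-negative two-forms is \emph{moderate} if its integrals are $O(h_i)$ and \emph{negligible} if they are $o(h_i)$. The letters $\gamma$ and $\beta$ stand for moderate and negligible forms respectively, and may change from line to line. For example, $\omega$ is moderate and $|B|^2$ is negligible. When countably many limit relations hold for each fixed value of a parameter, a diagonal choice lets the parameter tend to its limit \emph{slowly} with $i$.

Let $\mu$ be the Loeb measure \cite{Lo} on the ultraproduct of the probability spaces $(S_i,\omega/2\pi h_i)$. Uniformly bounded Borel functions on the $S_i$ have a $\mu$-measurable limit, whose integral is the limit of the integrals. ``Almost every $s=(s_i)$'' refers to $\mu$.

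Identify the fibers of $E$, in a Borel fashion, with $E_\Z=V_\Z\oplus\Z$ in such a way that $(F,\tn)$ stays in a compact set. Then at each $s$ we have a limit Hodge structure and a limit $\tn(s)$, and every bounded sequence of tensors has a limit. In particular the Hermitian form
\[
\st(x)=|\theta x|^2/\omega
\]
has a limit $\st_s$ of trace $1$. The \emph{height} $H(L)$ of a rational subspace is the covolume of $L\cap E_\Z$ in the Hodge metric. Each fiber has a bounded number of subspaces of bounded height, so a sequence of such subspaces has a rational limit.

\subsection*{The use of gonality}
Let $\tG=\Gamma\ltimes V_\Z\subset GL(E_\Z)$ and fix an integer $M\geq1$. For a tensor $z$ with stabilizer $\tG_z$, let $P(z)\subset E$ be the common fixed space of the commutators
\[
[g_1^M,g_2^M],\qquad g_1,g_2\in\tG_z .
\]
It is rational and stable under $\tG_z$. The Zariski closure of the image of $\tG_z$ in $GL(P(z))$ has commutative identity component, because the $M$-th power map of a connected group is dominant. So a subgroup of finite index in $\tG_z$ preserves a complete flag of $P(z)_\C\cap V_\C$.

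\begin{prop}\label{liou}
Let $z$ be a uniformly bounded sequence of Lipschitz sections of a fixed tensor construction, with $\tn$ as one of its components and with $|\nabla z|^2$ negligible. Then $\st_s$ vanishes on $P(z(s))$ for almost every $s$.
\end{prop}

\begin{proof}
Let $U$ be the real affine space of tensors whose distinguished component is real and lifts $1$. Let $\cY$ be the space of triples $(F,z,\st)$ with $F\in\M$, $z\in U$ and $\st$ a semi-positive form of trace $1$. The group $\tG$ acts freely and properly discontinuously on $\cY$, and the $S_i$ map to a fixed compact subset of $\tG\backslash\cY$. The function $f=\tr(\st|_{P(z)})$ is Borel. If the proposition fails, there are $\kappa>0$ and a compact set $\mathcal B\subset\tG\backslash\cY$ on which $f\geq\kappa$ and whose preimage has $\mu$-measure at least $\kappa$. Let $G_i\subset S_i$ be the preimages of slowly shrinking neighborhoods of $\mathcal B$. Then $\int_{G_i}\omega\geq\kappa h_i$.

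\emph{Step 1: a piece of bounded area.} We use the following form \cite[Theorem~1.1]{GNY} of a construction of Korevaar. Given a finite non-atomic measure on the round sphere and an integer $n\geq1$, there are $n$ annuli, each carrying at least $c_0/n$ of the mass, whose doubles are disjoint. Here $c_0>0$ is absolute, balls count as annuli, and doubling halves the inner radius and doubles the outer one. For each annulus there is a cut-off function of absolutely bounded Dirichlet energy which equals $1$ on it and vanishes outside its double.

Suppose $h_i\to\infty$, and fix a large number $R$. Push $\omega|_{G_i}$ forward by a map $S_i\to\mathbb P^1$ of degree at most $g$, and take $n=\lfloor h_i/R\rfloor$. Pulling back one of the cut-off functions, chosen by averaging, we get $0\leq\chi\leq1$ on $S_i$ with
\begin{gather*}
\int|d\chi|^2\leq Cg,\qquad \int_{G_i}\chi^2\omega\geq c_0\kappa R,\\
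\int_{\chi\neq0}\omega\leq CR,\qquad \int_{\chi\neq0}|\nabla z|^2\to0 .
\end{gather*}
If instead $h_i$ is bounded, take $\chi=1$. Let $\sm$ and $\sm'$ be the weak limits on $\tG\backslash\cY$ of $\chi^2\omega$ and $|d\chi|^2$. We will show that
\begin{equation}\label{goal}
\int f\,d\sm\leq C\int d\sm',
\end{equation}
with $C$ depending only on the Hodge numbers. In the first case this gives $c_0\kappa^2R\leq Cg$, which is false for large $R$. In the second case the left side is positive and the right side is zero.

\emph{Step 2: $z$ takes countably many values on a set carrying $\sm$.} We argue as in the concentration--compactness lemma of Lions \cite{Li}. Let $\varphi$ be a smooth function with small support in $\M\times U$. Over this support we regard $S_i$ as a holomorphic curve in a coordinate ball of $\M$, whose Euclidean area form is comparable to $\omega$. On such a curve the inequality $\|u\|_2\leq C\|du\|_1$ holds for compactly supported $u$, with a uniform constant \cite{MS}. Taking $u=v^2$ gives
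\[
\int v^4\omega\leq C\int v^2\omega\int|dv|^2 .
\]
Let $\sm_4,\sm_2,\sm_0$ be the limits on $U$ of $(\chi\varphi)^4\omega$, $(\chi\varphi)^2\omega$ and $|d(\chi\varphi)|^2$. These are finite measures. Put $v=\chi\varphi\,\psi(z)$ with $\psi$ smooth. The terms containing $\nabla z$ disappear in the limit, so $\sm_4(Z)\leq C\sm_2(Z)\sm_0(Z)$ for every Borel set $Z$. Cutting the complement of the atoms of $\sm_2$ into sets of small $\sm_2$-measure, we see that it is $\sm_4$-null. By Cauchy--Schwarz and the area bound it is $\sm_2$-null as well.

\emph{Step 3: one value of $z$.} Fix $z_0$, and let $O\subset\tG\backslash\cY$ be the image of $\{z=z_0\}$. Let $\Gamma_1\subset\tG_{z_0}$ be a subgroup of finite index which preserves a complete flag of $P=P(z_0)_\C\cap V_\C$. Apply Lemma~\ref{flag} on the covering of $S_i$ defined by $\Gamma_1$ to $\chi\varphi$, where $\varphi$ is now smooth with compact support on $\Gamma_1\backslash(\M\times U)$. In the limit, with the measures lifted to $\Gamma_1\backslash\cY$,
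\[
\int\varphi^2\tr(\st|_P)\,d\sm\leq C\int\varphi^2\,d\sm'+C\int|d_F\varphi|^2\,d\sm ,
\]
where $d_F$ is the differential along $\M$.

Take $\varphi=\varphi_1(F)\varphi_2(|z-z_0|/\epsilon)$. Here $\varphi_2$ is a cut-off function equal to $1$ near $0$, and the norm is the Hodge norm defined by $F$ and the distinguished component of $z_0$. The $F$-derivative of the second factor is bounded and is supported where $0<|z-z_0|\leq C\epsilon$. Its contribution therefore vanishes as $\epsilon\to0$. The set $\{z=z_0\}$ has finite measure, since it covers $O$ with degree $[\tG_{z_0}:\Gamma_1]$. As $\Gamma_1\backslash\M$ is complete, we can now let $\varphi_1\to1$ with $d\varphi_1\to0$ uniformly. Dividing by the index, we get $\int_Of\,d\sm\leq C\sm'(O)$. Summing over the sets $O$ given by Step 2 proves \eqref{goal}.
\end{proof}

\section{Limiting Hulls}

From now on constants may depend on everything except $i$ and the point of $S_i$.

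\subsection*{Layers}
The sections to be constructed are multivalued and are flat only up to a phase. For a real one-form $A$ we write $\nabla_A=\nabla+iA$ and $\cD_A=\cD+iA^{0,1}$, where $i=\sqrt{-1}$.

A \emph{layer} is a sequence of local biholomorphisms $X\to S$ together with, on each $X$, a flat rational subspace $K\subset E$, a smooth real one-form $A$, and a compactly supported Lipschitz section $\zeta$ of $\End E_\C$. We write $\sum$ for the sum over a fiber of $X\to S$, and we require that for some integer $k\geq1$:
\begin{enumerate}
\item[(a)] $\sum|\zeta|^k\leq C$, and $\sum|\zeta|^k|\nabla_A\zeta|^2$ is negligible;
\item[(b)] for almost every $s$, the section $\zeta$ is non-zero at no more than $k$ points over $s_i$;
\item[(c)] at each point $\zeta=\zeta\pi$ for some endomorphism $\pi$ with $|\pi|\leq C$ and with image in $K_\C$; and for each $\epsilon>0$ the height of $K$ is uniformly bounded on $\{|\zeta|\geq\epsilon\}$.
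\end{enumerate}
The \emph{values} of the layer at $s$ are the limits $(K,\zeta)$ with $\zeta\neq0$ along sequences of points over $s_i$.

Given finitely many layers, call a rational subspace $L\subset E_s$ \emph{closed} if $\tn(s)\in L_\R$ and if $\zeta$ has image in $L_\C$ for every value $(K,\zeta)$ with $K\subset L$. An intersection of closed subspaces is closed. The smallest one is the \emph{hull} $L_s$. Adding a layer can only enlarge it.

On the covering of $S_i$ which parametrizes the rational subspaces $L$ of the fibers, define
\[
\Delta=\max\big(|\tn\bmod L|,\ \max_{K\subset L}|\zeta\bmod L|\big),
\]
using quotient norms, the inner maximum being over the fibers of all the layers. A subspace of bounded height is closed in the limit exactly when $\lim\Delta=0$. In particular $L_s$ depends measurably on $s$. By \eqref{nabla} and (a), for each fixed $\delta>0$,
\begin{equation}\label{dDelta}
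|d\log\Delta|^2\leq C\omega+\beta\qquad\text{on }\{\Delta\geq\delta\},
\end{equation}
where $\beta$ depends on $\delta$ but $C$ does not.

\begin{lem}\label{null}
For almost every $s$, the form $\st_s$ vanishes on $L_s$.
\end{lem}

\begin{proof}
We may use the same $k$ for all layers. Put $\xi=(\zeta\otimes\bar\zeta)^{\otimes k}$. Let $z$ have as components $\tn$ and the power sums $\sum\xi^{\otimes l}$, for $1\leq l\leq k$ and for each layer. By (a), Proposition~\ref{liou} applies to $z$. Take $M=k!$.

By (b), an element $g_1\in\tG_{z(s)}$ permutes the at most $k$ non-zero limits of $\xi$ in each layer. So conjugation by $g_1^M$ multiplies each value $\zeta$ by a scalar. The commutators defining $P=P(z(s))$ therefore commute with $\zeta$, and $\zeta P_\C\subset P_\C$. By (c) the image of $\zeta$ is $\zeta(K_\C)$. Since also $\tn(s)\in P_\R$, the subspace $P$ is closed, and so it contains $L_s$.
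\end{proof}

\subsection*{Nearly Hodge subspaces}
For $N\geq1$ let $Y_N$ be the Riemann surface of pairs $(s,L)$, where $s\in S_i$, the subspace $L$ is regular, $e$ has exact denominator $N$, and $\rho<\rho_0$. Since $e$ is bounded where $\rho\leq1$, the larger set defined by $\rho\leq1$ is compact and has a bounded number of points over each $s$. Moderate and negligible forms, and the measure $\mu$, thus make sense on $Y_N$. Constants and moderate forms may depend on $N$. Exponents, denoted $a$ and $c$, never do.

We have $|d\rho|^2\leq C(\omega+|B|^2)$, so cut-off functions of $\rho$ have moderate energy. Apply \eqref{dj} to $\sigma=\sum_{p\leq-l}e^p$, which satisfies $|D''\sigma|^2+|\theta\sigma|^2\leq t\gamma$ by \eqref{tri}. For $0<\epsilon<1$ and $\eta>0$ we find
\[
d\big((t+\eta)^{\epsilon-1}j\big)\geq\epsilon(t+\eta)^{\epsilon-1}|D\sigma|^2-\gamma .
\]
Integrate this against the square of a cut-off function of $\rho$ which equals $1$ on $Y_N$, use $|j|^2\leq Ct|D\sigma|^2$ and Cauchy--Schwarz, and let $\eta\to0$. The result is
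\[
\Big|D\sum_{p\leq-l}e^p\Big|^2\leq\rho_l^{2-2\epsilon}\gamma\qquad\text{on }Y_N .
\]
Together with \eqref{tri} and \eqref{conj}, this gives, for every $\epsilon>0$,
\begin{equation}\label{De}
|\cD e^{-l}|^2\leq\rho_{l+1}^{2-2\epsilon}\gamma,\qquad
|D(e-e^0)|^2+|\cD e|^2\leq\rho\,\gamma .
\end{equation}

\subsection*{Systems}
A \emph{system} is a finite ordered list of layers, each either passive or active in the following sense. A layer is \emph{passive} if $A=0$ and $\zeta$ is a bounded function times $\sH\Pi_K$, where $\Pi_K$ is the orthogonal projection onto $K_\C$.

On $Y_N$ let $\tau$ be the maximum of $\rho$ and of the numbers $|q\zeta|$, taken over the points of the active layers at which $K\subset L$. For a given layer, let $\tau_-$ be the same maximum using only the active layers which precede it. That layer is \emph{active} if $\zeta$ is smooth and
\begin{enumerate}
\item[(d)] there are $c>0$ and a smooth $(0,1)$-form $\lambda$ on $X$ with two properties. The maximum of $|dA|+|\lambda|^2$ over the fibers of $\{\zeta\neq0\}\to S$ is negligible. For every $N$ there is a moderate form $\gamma$ on $Y_N$ such that
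\[
|(\cD_A-\lambda)(q\zeta)|^2\leq\tau_-^{2c}\gamma\qquad\text{whenever }K\subset L .
\]
\end{enumerate}
If $K\subset L$, then $q\sH\Pi_K=[q,\sH]\Pi_K=O(\rho)$. Using also \eqref{conj}, we get
\begin{equation}\label{Deltatau}
\Delta\leq C\tau\qquad\text{on }Y_N .
\end{equation}

We will build each new layer from countably many \emph{pieces} $\zeta_N$. Each piece has $K$ of bounded height and satisfies (a) and (c), and (d) in the active case. The exponents and the bound on $\pi$ are independent of $N$. To \emph{assemble} the pieces, we multiply $\zeta_N$ by a constant $\epsilon_N>0$ and take over $S_i$ the disjoint union of the pieces with $N\leq N_i$. Suppose that $\epsilon_N\to0$ fast enough and $N_i\to\infty$ slowly enough. Then the sums of negligible forms which occur are negligible, and the countably many weighted sums of bounded functions or moderate forms are bounded or moderate. So (a), (c) and (d) persist, and only (b) has to be checked.

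\begin{prop}\label{passive}
Suppose that a system has $\dim L_s\geq d$ almost everywhere. After adding a passive layer we have
\begin{itemize}
\item[$(**)$] for almost every $s$, either $\dim L_s>d$, or $L_s$ is a sub-mixed Hodge structure of dimension $d$.
\end{itemize}
\end{prop}

\begin{proof}
Almost everywhere, the hull is the only possible closed subspace of dimension $d$. Fix a smooth cut-off function $\psi$ which is $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Let $\kappa_N$ be a smooth partition of unity on $[0,\infty)$ with compact supports of overlap two. On the covering which parametrizes rational subspaces $K$ of dimension $d$, put
\[
\zeta_N=\kappa_N(H(K))\,\psi(\Delta/\delta)\,\sH\Pi_K .
\]
Since $K$ is flat and real and $\theta\sH=(\sH+1)\theta$, we have
\[
|d\log H(K)|^2+|\nabla(\sH\Pi_K)|^2\leq C\big(|\theta|_K|^2+|B|^2\big).
\]
By \eqref{dDelta} and Lemma~\ref{null}, the limit of $h_i^{-1}\int|\nabla\zeta_N|^2$ is therefore at most a constant times the measure of the set of pairs $(s,K)$ of bounded height with $0<\lim\Delta\leq\delta$. This tends to $0$ with $\delta$. So (a) holds if $\delta=\delta_i\to0$ slowly. Condition (c) is clear.

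Assemble the pieces. Two subspaces which occur in their supports over the same point are both closed in the limit, hence almost everywhere equal. This gives (b) when $N_i$ grows slowly. Finally $\psi(\Delta/\delta_i)\to1$ almost everywhere on $\{\lim\Delta=0\}$. So if the new hull still has dimension $d$, it is stable under $\sH$.
\end{proof}

\section{The Defect of a Hull}

Fix a system which satisfies $(**)$, and fix $N$. In this section and the next, $Y$ is the part of $Y_N$ on which $\dim L=d$.

\subsection*{The defect}
The \emph{components} of the defect at $(s,L)\in Y$ are the endomorphisms
\[
y=y_l\quad(1\leq l\leq m)\qquad\text{and}\qquad y=q\zeta,
\]
where $\zeta$ runs over the points above $s$ of the active layers at which $K\subset L$. Each component comes with forms $A$ and $\lambda$, taken to be $0$ for $y_l$. We give it a positive integer exponent $a$. For $y_l$ this is $a_l=2m+1-l$. For an active layer it is one large integer, chosen below. The \emph{defect} is
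\[
\sigma=\bigoplus_y y^{\otimes a}.
\]
The summand $y^{\otimes a}$ carries the connection $D+iaA$, which we again call $D$. We use the notation $t,\phi',\phi'',j$ of \S2 for this section, and we put
\[
\cR=\frac{|D''\sigma|^2+|\theta\sigma|^2}{t}+\max|dA| ,
\]
reading the quotient as $0$ where $t=0$.

\begin{lem}\label{defect}
The exponents can be chosen so that $t$ is bounded and, for some $c>0$,
\begin{gather}
\tau\leq Ct^c,\qquad |(\cD_A-\lambda)y|^2\leq t^{(1+c)/a}\gamma,\label{comp}\\
\cR\leq\beta+t^c\gamma,\qquad |D\sigma|^2+|\theta\sigma|^2\leq C\omega+\beta .\label{err}
\end{gather}
Moreover $\lim t=0$ if and only if $\lim\Delta=0$, almost everywhere on $Y$.
\end{lem}

\begin{proof}
If $a>k$ for each active layer, then (a) shows that $t$ is bounded and gives the second inequality of \eqref{err}. Always $|y|\leq t^{1/2a}$.

By the choice of $\rho_0$ we have $\rho\leq Ct^{1/2a_1}$. Since $a_1<2a_m$, inequality \eqref{offdiag} then gives $\rho_l\leq Ct^{1/2a_l}$. By \eqref{De},
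\[
|\cD y_l|^2\leq\big(\rho_l^2\rho+\rho_{l+1}^{2-2\epsilon}\big)\gamma .
\]
As $a_{l+1}<a_l$ and $\rho_{m+1}=0$, this proves \eqref{comp} for $y_l$ when $\epsilon$ is small. It follows that $|\cD(y_l^{\otimes a_l})|^2\leq t^{1+c}\gamma$ for some $c>0$.

Now take the active layers in order. Suppose $a_-$ is the largest exponent chosen so far, so that $\tau_-\leq Ct^{1/2a_-}$. With $c\leq1$ as in (d), choose $a\geq(k+4)a_-/c$. Then $|(\cD_A-\lambda)y|^2\leq t^{(k+4)/a}\gamma$. By (a) we have $\sum|y|^{2a-2}\leq Ct^{1-(k+2)/2a}$. Hence
\[
\sum|(\cD_{aA}-a\lambda)y^{\otimes a}|^2\leq t^{1+1/a}\gamma .
\]
The operator $\cD-a\lambda$ differs from $D''+\theta$ by terms of order zero with negligible square. The forms $D''\sigma$ and $\theta\sigma$ have different types. This gives the bound on $\cR$.

If $\lim t=0$, then $\lim\Delta=0$ by \eqref{Deltatau}. Conversely, if $\lim\Delta=0$, then $L=L_s$ is a sub-mixed Hodge structure by $(**)$. So $\lim\tau=0$, and $\lim t=0$ by (a).
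\end{proof}

\subsection*{The flux}
For $\eta>0$ put
\[
\alpha_\eta=\frac{j}{t+\eta},\qquad
\cP_\eta=\frac{|D'\sigma|^2+|\theta^*\sigma|^2}{t+\eta}-\frac{|\phi'|^2}{(t+\eta)^2}.
\]
By \eqref{dj}, corrected by the curvature of the forms $A$,
\begin{equation}\label{dalpha}
d\alpha_\eta=\cP_\eta+O(\cR),\qquad
\cP_\eta\geq\frac{\eta\,(|D'\sigma|^2+|\theta^*\sigma|^2)}{(t+\eta)^2},
\end{equation}
uniformly in $\eta$. Let $\chi_0$ be a cut-off function of $\rho$, compactly supported in $Y$ and equal to $1$ near $\rho=0$. On the support of $d\chi_0$ the function $t$ is bounded below. So Stokes' theorem and \eqref{err} give $\int\chi_0^2\cP_\eta\leq Ch_i$ for all $\eta$.

For small $\delta$, divide the range of $t$ into $[0,\delta]$ and dyadic intervals $[\eta,2\eta]$. On these, $|\alpha_\delta|^2$ is at most $C(\cP_\delta+\cR)$ and $C(\cP_\eta+\cR)$ respectively. Thus
\begin{equation}\label{logbound}
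\int\chi_0^2|\alpha_\delta|^2\leq Ch_i|\log\delta| .
\end{equation}

By \eqref{Deltatau} and \eqref{comp} there is $c>0$ such that $t\leq2\delta$ implies $\Delta\leq\delta^{2c}$ for small $\delta$. Let $\chi_1$ equal $1$ for $\Delta\leq\delta^{2c}$, equal $0$ for $\Delta\geq\delta^c$, and be affine in $\log\Delta$ in between. With $\chi=\chi_0\chi_1$, Stokes' theorem gives
\begin{equation}\label{three}
\begin{split}
\int_{t\leq2\delta}\cP_\delta\leq C\int\chi^2\cR
&+2\int\chi\chi_1|d\chi_0\wedge\alpha_\delta|\\
&+2\int\chi\chi_0|d\chi_1\wedge\alpha_\delta| .
\end{split}
\end{equation}
We claim that each term on the right tends to zero if we divide by $h_i$, take the limit in $i$, and then let $\delta\to0$.

For fixed $\delta_1>0$, the measure of the set
\[
\{\lim t\geq\delta_1,\ \lim\Delta\leq\delta^c\}
\]
tends to zero with $\delta$, by the last assertion of Lemma~\ref{defect}. Where $t\geq\delta_1$, the first two integrands in \eqref{three} are at most $C(\delta_1)(\omega+\beta)$, so their contribution tends to zero. Where $t<\delta_1$, the second integrand vanishes if $\delta_1$ is small. There the first contributes at most a constant times a positive power of $\delta_1$, by \eqref{err}. Finally, \eqref{dDelta}, \eqref{logbound} and Cauchy--Schwarz show that the third term contributes at most $C|\log\delta|^{-1/2}$. This proves the claim.

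Now let $0<\eta\leq\delta$. Integrate \eqref{dalpha} against $\psi(t/2\delta)$, with $\psi$ as in the proof of Proposition~\ref{passive}, and use the formula for $dt\wedge j$. This gives
\[
\int_{t\leq\delta}\cP_\eta\leq C\int_{t\leq2\delta}(\cP_\delta+\cR),
\]
with $C$ independent of $\eta$ and $\delta$. The supremum of the left side over $\eta\leq\delta$ is an increasing function of $\delta$. We conclude:

\begin{prop}\label{flux}
For any sequences $0<\eta_i\leq\delta_i\to0$, the forms $\cP_{\eta_i}$ and $\cR$ are negligible on $\{t\leq\delta_i\}$.
\end{prop}

Note that $\eta_i$ may tend to zero arbitrarily fast. No lower bound for the size of the defect will be needed.

\section{Enlarging the Hull}

We keep the notation of \S5 and assume that $d\leq\operatorname{rank}V$. We will rescale the defect to unit size and show that its components form an active layer.

\subsection*{Rescaling}
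The holomorphic section $e\bmod F^0$ has only isolated zeros on $Y$. Otherwise it would vanish on the universal cover of $S_i$. Every fiber of $E$ would then have a proper rational sub-mixed Hodge structure mapping onto $\Q(0)$, and $\nu_i$ would not be generating. So $t>0$ outside a discrete set.

Choose $\delta=\delta_i\to0$ slowly, and then $0<\eta=\eta_i\leq\delta^4$ very small, so that
\begin{equation}\label{choice}
t\leq\delta^4\quad\text{and}\quad\eta/t\to0\qquad
\text{almost everywhere on }\{\lim t=0\}.
\end{equation}
Let $W(t)$ be a smooth positive function with
\[
W=(t+\eta)^{-1/2}\ \text{ for }t\leq\delta^4,\qquad W=\delta^2/t\ \text{ for }t\geq2\delta^4,
\]
such that $\kappa=2W'/W$ satisfies $|t\kappa|+|t^2\kappa'|\leq C$. Then $W\leq Ct^{-1/2}$. For each component $y$ of the defect, with exponent $a$, define
\[
\zeta^+=\psi(t/\delta)\,W^{1/a}y,\qquad A^+=A+\frac\kappa a\,j,\qquad
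\lambda^+=\lambda+\frac\kappa a\,\phi'',
\]
and take $K^+=L$. These objects live on copies of $Y$, and on the parts $K\subset L$ of the fiber products of $Y$ with the active layers. The section $\zeta^+$ has compact support, contained in $\{t\leq\delta\}$. We show that it is a piece in the sense of \S4. By Proposition~\ref{flux}, the form
\[
\beta_0=\cP_\eta+\cP_{\delta^4}+\cP_\delta+\cR
\]
is negligible on $\{t\leq\delta\}$.

\subsection*{Conditions (a) and (c)}
Since $\sum|\zeta^+|^{2a}\leq W^2t\leq C$ at each point of $Y$, the first half of (a) holds. Let $D_+$ be the connection on $W\sigma$ defined by the forms $A^+$. Then
\[
D_+'(W\sigma)=W(D'\sigma+\kappa\phi'\sigma),\qquad
D_+''(W\sigma)=W(D''\sigma+\kappa\phi''\sigma).
\]
The sum $|D_+'(W\sigma)|^2+|\theta^*(W\sigma)|^2$ is at most $\cP_\eta$ for $t\leq\delta^4$, and at most $C\cP_{\delta^4}$ for $t\geq\delta^4$. Also
\[
|D_+''(W\sigma)|^2+|\theta(W\sigma)|^2\leq C\cR,\qquad
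|d\psi(t/\delta)|^2\leq C(\cP_\delta+\cR).
\]
For any derivation $\partial_0$ one has $|\partial_0(x^{\otimes a})|^2\geq|x|^{2a-2}|\partial_0x|^2$. Hence
\[
\sum|\zeta^+|^{2a-2}|\nabla_{A^+}\zeta^+|^2\leq C(\beta_0+|B|^2),
\]
which proves (a). For (c), take $\pi=e$ if $y=y_l$, and the old $\pi$ if $y=q\zeta$.

\subsection*{Condition (d)}
We have $|\kappa\phi''|^2\leq C\cR$. The form $\kappa j$ equals $-\alpha_\eta$ for $t\leq\delta^4$ and $-2j/t$ for $t\geq2\delta^4$. So \eqref{dj} gives $|d(\kappa j)|\leq C(\cP_\eta+\cR)$ for $t\leq\delta^4$, and $|d(\kappa j)|\leq C(\cP_{\delta^4}+\cR)$ for $t\geq\delta^4$. This proves the first half of (d).

For the second half, let $L'\supset L$ be a point of some $Y_{N'}$, with associated $e',q',\rho',\tau'$. Note that $q'e=0$ and $q'q=q'$. Since $\bar\partial t=\overline{\phi'}+\phi''$ and $2ij^{0,1}=\phi''-\overline{\phi'}$, the definitions of $A^+$ and $\lambda^+$ give the exact identity
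\begin{equation}\label{gauge}
(\cD_{A^+}-\lambda^+)(W^{1/a}q'y)=W^{1/a}u,\qquad u=(\cD_A-\lambda)(q'y).
\end{equation}

We estimate $u$ in two ways. First, for some $c>0$,
\begin{equation}\label{first}
|q'y|\leq C\tau',\qquad |u|^2\leq\tau'^{\,2c}\gamma .
\end{equation}
If $y=q\zeta$, then $q'y=q'\zeta$, and this follows from (d) for the old layer. If $y=y_l$, then
\[
q'y=\sum_p[q',\Pi^{p-l}]\,e\,\Pi^pe=-\sum_p[e'-(e')^0,\Pi^{p-l}]\,e\,\Pi^pe ,
\]
and \eqref{first} follows from \eqref{conj} and \eqref{De} for $L'$. Second, the Leibniz rule, \eqref{De} and \eqref{comp} give
\begin{equation}\label{second}
|u|^2\leq\big(\rho'\,t^{1/a}+t^{(1+c)/a}\big)\gamma .
\end{equation}
As $W^{2/a}\leq Ct^{-1/a}$, estimates \eqref{first} and \eqref{second} together yield
\begin{align*}
|W^{1/a}u|^2&\leq\Big(\rho'+t^{-1/a}\min\big(\tau'^{\,2c},t^{(1+c)/a}\big)\Big)\gamma\\
&\leq\big(\rho'+\tau'^{\,2c^2/(1+c)}\big)\gamma .
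\end{align*}
The derivative of $\psi(t/\delta)$ is supported where $W\leq1$, so by \eqref{first} it contributes at most $C\tau'^{\,2}\beta_0$. With \eqref{gauge}, this proves (d) for a layer placed at the end of the list.

\subsection*{The new hull}
Assemble the pieces obtained for $N=1,2,\dots$. A subspace $L$ which occurs in the support of a piece is closed in the limit, and so equals $L_s$ almost everywhere. If $N_i$ grows slowly, at most one $L$ therefore occurs over almost every $s$. By (b) for the old layers, the defect of this $L$ has a bounded number of non-zero components. So (b) holds, and we have an active layer.

Consider a point $s$ at which the old hull has dimension $d$. By $(**)$ and Lemma~\ref{defect}, for almost every such $s$ the hull is a point of some $Y_N$ with $\lim t=0$. There \eqref{choice} gives
\[
\sum|\zeta^+|^{2a}=\frac t{t+\eta}\longrightarrow1 .
\]
The number of terms is bounded, so some $\zeta^+$ has a non-zero limit. Its image lies in the image of $q$, which meets $L_s$ only in $0$. Hence $L_s$ is not closed for the enlarged system, and the new hull has dimension at least $d+1$ almost everywhere.

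The empty system has $\dim L_s\geq1$. Applying Proposition~\ref{passive} and the construction above alternately, we reach a system with $L_s=E_s$ almost everywhere. Lemma~\ref{null} then says that $\st_s=0$, whereas $\st_s$ has trace $1$. So no sequence $(*)$ exists.

To finish, let $S$ be any smooth curve of gonality at most $g$ whose period map has image in a given compact subset of $\Aut(V_\Z,Q)\backslash\M$. Pass to a connected component of the level $3$ cover. This multiplies $h$ and $\hat h$ by the same number and the gonality by at most a bounded factor, and $\nu$ remains generating. The period map is distance decreasing, so each local monodromy has arbitrarily small displacement at points lying over a compact subset of $\Gamma\backslash\M$. It is therefore trivial, and $V$ extends to the complete curve \cite[Theorem~9.5]{Gr}. By admissibility, $E$ then has trivial local monodromy and extends as well.

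On the complete curve $h(V)$ is a non-negative integer. A sequence of counterexamples to the following statement would thus give a sequence $(*)$, and the proof is complete.

\begin{thm}\label{main}
Let $\M$ be a period domain of Hodge structures of weight $-1$ on a polarized lattice $(V_\Z,Q)$, let $\mathcal K\subset\Aut(V_\Z,Q)\backslash\M$ be compact, and let $g\geq1$. There is a constant $c=c(\mathcal K,g)>0$ such that
\[
\hat h(\nu)\geq c\,h(V)
\]
for every variation $V$ on a smooth curve of gonality at most $g$ with period map in $\mathcal K$, and every generating admissible normal function $\nu$ of $V$. In particular, the inequality of Problem~\ref{pb} holds whenever $T$ is projective.
\end{thm}

\begin{thebibliography}{GNY}

\bibitem[Be]{Be} A.~Beilinson, \emph{Height pairing between algebraic cycles}, in: $K$-theory, arithmetic and geometry, Lecture Notes in Math. 1289, Springer, 1987.

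\bibitem[BP]{BP} P.~Brosnan and G.~Pearlstein, \emph{The zero locus of an admissible normal function}, Ann. of Math. 170 (2009), 883--897.

\bibitem[CDK]{CDK} E.~Cattani, P.~Deligne and A.~Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. 8 (1995), 483--506.

\bibitem[EHK]{EHK} J.~Ellenberg, C.~Hall and E.~Kowalski, \emph{Expander graphs, gonality, and variation of Galois representations}, Duke Math. J. 161 (2012), 1233--1275.

\bibitem[GG]{GG} Z.~Gao and K.~Gu, \emph{Uniformity in rational torsion and small points on abelian varieties}, arXiv:2608.22285.

\bibitem[GZ]{GZ} Z.~Gao and S.-W.~Zhang, \emph{Rank of normal functions and Betti strata}, arXiv:2601.11805.

\bibitem[Gr]{Gr} P.~Griffiths, \emph{Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES 38 (1970), 125--180.

\bibitem[GNY]{GNY} A.~Grigor'yan, Y.~Netrusov and S.-T.~Yau, \emph{Eigenvalues of elliptic operators and geometric applications}, Surveys in Differential Geometry IX (2004), 147--217.

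\bibitem[HS]{HS} M.~Hindry and J.~Silverman, \emph{The canonical height and integral points on elliptic curves}, Invent. Math. 93 (1988), 419--450.

\bibitem[JX]{JX} Z.~Ji and J.~Xie, \emph{Genus and gonality of small curves, dynamical uniform boundedness, and bifurcation}, arXiv:2607.12561.

\bibitem[Li]{Li} P.-L.~Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, Part 1}, Rev. Mat. Iberoamericana 1 (1985), 145--201.

\bibitem[Lo]{Lo} P.~Loeb, \emph{Conversion from nonstandard to standard measure spaces and applications in probability theory}, Trans. Amer. Math. Soc. 211 (1975), 113--122.

\bibitem[LY]{LY} N.~Looper and J.~W.~Yap, \emph{Uniform boundedness of small points on abelian varieties over function fields}, arXiv:2603.23396.

\bibitem[MS]{MS} J.~Michael and L.~Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973), 361--379.

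\bibitem[Sa]{Sa} M.~Saito, \emph{Admissible normal functions}, J. Algebraic Geom. 5 (1996), 235--276.

\bibitem[Si]{Si} J.~Silverman, \emph{Lower bounds for height functions}, Duke Math. J. 51 (1984), 395--403.

\end{thebibliography}

\end{document}
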